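\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,url}

\newcommand{\Cr}{\operatorname{cr}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of lower bounds for the crossing numbers of
$K_{m,n}$ and $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Klerk, Maharry, Pasechnik, Richter and Salazar proved by semidefinite
programming that $\Cr(K_{7,n})>2.1796n^2-4.5n$. They deduced that
$\Cr(K_{n,n})$ and $\Cr(K_n)$ are asymptotically at least $0.83$ times their
conjectured values $Z(n,n)$ and $Z(n)$. OpenAI has since proved the
conjectures themselves. We give a short, self-contained proof, with no
computation, of the following:
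\begin{itemize}
\item[(i)] $\Cr(K_{7,n})\ge 2.25n^2-4.5n$ for all $n\ge1$;
\item[(ii)] more generally, $\Cr(K_{m,n})\ge Z(m,n)$ for all $m,n\ge1$; and
\item[(iii)] $\lim_{n\to\infty}\Cr(K_n)/Z(n)=1$.
\end{itemize}
We use the polynomial method of the recent proofs, but need no subspace
inequality, no nonsingularity theorem and no formula for the signs at a
vertex. Instead we intersect a drawing with a translate of itself. If the
drawing has too few crossings, then a certain sum over these intersections
equals zero and yet has exactly one nonzero term.
\end{abstract}

\section{Introduction}

Tur\'an's brick factory problem~\cite{turan} asks how few crossings are
possible when the complete bipartite graph $K_{m,n}$ is drawn in the plane.
Here a \emph{drawing} represents vertices by distinct points, and edges by
simple arcs that join their ends and pass through no other vertex. We write
$\Cr(\dd)$ for the number of crossings of a drawing $\dd$, counted over all
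pairs of edges. The least such number for a graph $G$ is its \emph{crossing
number} $\Cr(G)$.

Zarankiewicz~\cite{zar} drew $K_{m,n}$ with
\[
Z(m,n)=\floor{\frac{m-1}{2}}\floor{\frac m2}\floor{\frac{n-1}{2}}\floor{\frac n2}
\]
crossings. His proof of optimality was flawed (see Guy~\cite{guy}), and the
equality $\Cr(K_{m,n})=Z(m,n)$ became a conjecture. Kleitman~\cite{kleitman}
settled it for $m\le6$, and Woodall~\cite{woodall} for $m\le8$, $n\le10$.
De Klerk, Maharry, Pasechnik, Richter and Salazar~\cite{dk} proved that
\begin{equation}\label{eq:dk}
\Cr(K_{7,n})>2.1796n^2-4.5n\qquad(n\ge1)
\end{equation}
by solving numerically a relaxation of a quadratic program in $720$
variables. Larger computations led to better asymptotic
bounds~\cite{dps,bp,balogh}.

In 2026, OpenAI proved Zarankiewicz's conjecture~\cite{oaiB}, and so
obtained~\eqref{eq:dk} without computation. That proof has three parts.
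The first is a pairing of cycles, with correction terms $\pm\frac12$ at
shared vertices. The second is a ``rank detector'', a linear map that turns
the order of the edges at a vertex into a nonsingular matrix; it rests on an
inductive interpolation lemma. The third is an inequality for the
intersections of two families of subspaces, proved by counting zeros of
polynomial minors.

A companion paper~\cite{oaiK}, expounded by Balko~\cite{balko} and by
Salazar~\cite{salazar}, determines $\Cr(K_n)$. Schaefer and
\v{S}tefankovi\v{c}~\cite{ss} used its framework to extend the formulas for
both $K_n$ and $K_{m,n}$ to the independent odd crossing number. This second
approach also depends on the nonsingularity of a map attached to a vertex,
called the ``local detector'' in~\cite{ss}.

Our purpose is to prove~\eqref{eq:dk} without any of these tools. The sharp
bound of~\cite{oaiB} takes no extra work, so that is what we prove.

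\begin{theorem}\label{main}
For all positive integers $m$ and $n$ we have $\Cr(K_{m,n})\ge Z(m,n)$. In
particular,
\[
\Cr(K_{7,n})\ge 2.25n^2-4.5n>2.1796n^2-4.5n .
\]
\end{theorem}

In outline, we take $m$ and $n$ odd, view each ordered pair of edges as a
point of $\mathbb{R}^4$, and consider a space of polynomials of dimension
$Z(m,n)$. If a drawing has fewer than $Z(m,n)$ crossings, then some nonzero
polynomial in this space vanishes at every crossing pair, in both orders
(Lemma~\ref{exists}). But no such polynomial exists
(Proposition~\ref{none}).

This two-step plan is that of~\cite{oaiK}, as presented in~\cite{ss}. From
\cite{oaiB,oaiK,ss} we also take the interpolation weights, the division by
a difference of variables, and the splitting of a product between two
variables so as to isolate one vertex. Signed crossing counts go back at
least to Tutte~\cite{tutte}, and two nearby copies of a drawing are used
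in~\cite{oaiB,ss}. What is new, as far as we know, is the argument that
replaces the detectors. We choose a \emph{closest} pair of edges at a vertex
on which the polynomial is nonzero, and only then arrange the edges around
that vertex, so that this pair alone contributes to a vanishing sum. Since a
single term survives, we never have to determine the sign of a crossing.

Section~\ref{setup} reduces the theorem to an interpolation problem, and
Section~\ref{solve} solves that problem and completes the proof.
Section~\ref{cons} recovers the asymptotic statements of~\cite{dk}.

\section{Interpolation problem yielding a lower bound for
$\Cr(K_{m,n})$}\label{setup}

We first derive an identity satisfied by drawings of $K_{m,n}$, and then use
it to produce a polynomial from a drawing with few crossings.

Let $m=2r+1$ and $n=2s+1$, with $r,s\ge1$. Let the vertex classes be
$A=\{a_0,\dots,a_{2r}\}$ and $B=\{b_0,\dots,b_{2s}\}$, and direct all edges
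from $B$ to $A$. We identify the edge $a_ib_j$ with the point $(i,j)$. Thus
a real polynomial $H(x,y,x',y')$ has a value $H(e,f)=H(i,j,i',j')$ at each
ordered pair of edges $e=(i,j)$, $f=(i',j')$. These edges are
\emph{independent} if $i\ne i'$ and $j\ne j'$.

Call a drawing \emph{good} if
\begin{itemize}
\item its edges are polygonal arcs with no horizontal segment;
\item adjacent edges meet only at their common end; and
\item independent edges meet at most once, in a crossing interior to a
segment of each.
\end{itemize}
It is standard that $\Cr(K_{m,n})$ is attained by a good drawing (see for
instance~\cite{schaefer}; a rotation removes horizontal segments). Let $\dd$
be a good drawing, and let $X$ be the set of \emph{ordered} pairs of edges
that cross in $\dd$. Then $|X|=2\Cr(\dd)$.

Translate $\dd$ by $(-\varepsilon,0)$, where $\varepsilon>0$ is sufficiently
small. A horizontal line meets $\dd$ in finitely many points, so no end of a
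segment of either copy lies on the other copy. Hence the two copies meet only
in transversal crossings. Let $I(e,f)$ be the number of times the translate
of $f$ crosses $e$ from right to left, minus the number of times it crosses
from left to right. When one of two segments is moved slightly, they remain
disjoint if they were disjoint, and still cross if they crossed. Therefore
\begin{equation}\label{eq:indep}
\text{for independent $e,f$:}\qquad
I(e,f)=\begin{cases}\pm1&\text{if }(e,f)\in X,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

A closed curve in the plane crosses another closed curve equally often in the
two directions. So
\begin{equation}\label{eq:cycles}
\sum_{e,f}I(e,f)\,\varphi(e)\,\psi(f)=0
\end{equation}
whenever $\varphi$ and $\psi$ are signed incidence vectors of cycles of
$K_{m,n}$. These vectors span the \emph{circulations}, which for our
orientation are the functions that sum to zero over the edges at each vertex.
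By bilinearity, \eqref{eq:cycles} holds for all circulations $\varphi,\psi$.

Now put
\[
w(i,j)=(-1)^{i+j}\binom{2r}{i}\binom{2s}{j}.
\]
The $N$th finite difference $\sum_{i=0}^N(-1)^i\binom Ni g(i)$ is zero for
every polynomial $g$ of degree less than $N$. Hence $w(i,j)\,i^cj^d$ is a
circulation for $0\le c<2r$ and $0\le d<2s$. Substituting two such
circulations in~\eqref{eq:cycles} proves the next lemma for monomials, and
so in general.

\begin{lemma}\label{identity}
Let $H$ have degree less than $2r$ in each of $x,x'$, and less than $2s$ in
each of $y,y'$. Then, for every good drawing,
\[
\sum_{e,f}I(e,f)\,w(e)\,w(f)\,H(e,f)=0 .
\]
\end{lemma}

Let $\cP$ be the space of real polynomials of degree less than $r$ in each of
$x,x'$, and less than $s$ in each of $y,y'$. Its dimension is
$r^2s^2=Z(m,n)$. For $P\in\cP$, apply Lemma~\ref{identity} to
$H=(x-x')(y-y')P^2$. Only independent pairs contribute, so
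by~\eqref{eq:indep} we obtain
\begin{equation}\label{eq:squares}
\sum_{(e,f)\in X}\alpha(e,f)\,P(e,f)^2=0 ,
\end{equation}
where the real coefficients $\alpha(e,f)$ are nonzero and do not depend
on~$P$.

Split $X$ into two parts according to the sign of $\alpha$. One part has at
most $\Cr(\dd)$ elements. If $\Cr(\dd)<\dim\cP$, then some nonzero $P\in\cP$
vanishes on that part. The remaining coefficients in~\eqref{eq:squares} all
have the same sign, so $P$ vanishes on the other part too. This gives the
reduction we want.

\begin{lemma}\label{exists}
If a good drawing has fewer than $Z(m,n)$ crossings, then some nonzero
$P\in\cP$ vanishes on $X$.
\end{lemma}

\section{Solving the interpolation problem}\label{solve}

We keep the notation of Section~\ref{setup}, and show that the conclusion of
Lemma~\ref{exists} never holds.

\begin{proposition}\label{none}
For every good drawing, the only $P\in\cP$ that vanishes on $X$ is $P=0$.
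\end{proposition}

Suppose that a nonzero $P\in\cP$ vanishes on $X$. We reach a contradiction in
three steps.

\subsection{Choosing a closest pair of edges}

Since $y\ne y'$ at every point of $X$, we may divide $P$ by $y-y'$ as often
as possible; the quotient is still in $\cP$ and still vanishes on $X$. So we
may assume that $P(x,y,x',y)$ is not the zero polynomial. Its degree in $y$
is less than $n$, so for some vertex $b_k$ the polynomial
\[
F(x,x')=P(x,k,x',k)
\]
is nonzero.

Order the indices $0,\dots,2r$ cyclically, according to the clockwise order
in which the edges to $a_0,\dots,a_{2r}$ leave $b_k$. Recall that $F$ has
degree less than $r$ in each variable. Hence $F(i,x')$ is a nonzero
polynomial for some index $i$, and it cannot vanish at all of the $r$ indices
that follow $i$.

Among all pairs of indices $i\ne i'$ with $F(i,i')\ne0$, choose one for which
the number of clockwise steps from $i$ to $i'$ is least. We have just seen
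that this number is at most $r$. Write the cyclic order as
$(\pi_0,\pi_1,\dots,\pi_{2r})$, starting so that $i=\pi_r$. Then $i'=\pi_t$
with $r<t\le2r$, and by minimality
\begin{equation}\label{eq:closest}
\text{for $r\le p<q\le t$:}\qquad
F(\pi_p,\pi_q)\ne0\iff(p,q)=(r,t).
\end{equation}
Let $e_p$ denote the edge $(\pi_p,k)$.

\subsection{Redrawing near the vertex}

Take $b_k$ as the origin. Redraw the edges inside a small disc around $b_k$,
so that $e_0$ starts in the direction $(0,-1)$ and $e_p$ starts in the
direction $(p,1)$ for $1\le p\le2r$. These directions are in clockwise order,
so the new initial segments can be joined to the old edges by disjoint
polygonal arcs, without horizontal segments, across an annulus. The new
drawing is good and has the same set $X$. From now on $I$ refers to this
drawing.

For $p\ne q$ the edges $e_p$ and $e_q$ meet only at $b_k$. So $e_p$ and the
translate of $e_q$ can meet only in their initial segments. If $p=0$ or
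$q=0$ they do not meet, since one segment goes down and the other goes up.
Otherwise, at height $h\ge0$ the two segments have abscissas $ph$ and
$qh-\varepsilon$. They then cross once, at height $\varepsilon/(q-p)$, if
$p<q$, and not at all if $p>q$. Thus
\begin{equation}\label{eq:local}
\text{for $p\ne q$:}\qquad I(e_p,e_q)\ne0\iff 0<p<q .
\end{equation}

\subsection{A sum with one nonzero term: proof of Proposition~\ref{none}}

Partition $\{0,\dots,2s\}\setminus\{k\}$ into two sets $J,J'$ of size $s$,
and let
\[
H=(x-x')\,P\,\prod_{j\in J}(y-j)\prod_{j\in J'}(y'-j)
\prod_{0<p<r}(x-\pi_p)\prod_{t<q\le2r}(x'-\pi_q).
\]
The degree of $H$ is at most $1+(r-1)+(r-1)<2r$ in each of $x,x'$, and at
most $(s-1)+s<2s$ in each of $y,y'$. So Lemma~\ref{identity} applies to $H$.

Consider a pair with $I(e,f)H(e,f)\ne0$. The edges $e,f$ are not independent,
by~\eqref{eq:indep} and because $P$ vanishes on $X$. The factor $x-x'$ shows
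that their ends in $A$ differ, so they share their end in $B$. The products
over $J$ and $J'$ force this end to be $b_k$. Thus $(e,f)=(e_p,e_q)$ with
$p\ne q$. Now \eqref{eq:local} gives $0<p<q$, the last two products give
$p\ge r$ and $q\le t$, and \eqref{eq:closest} gives $(p,q)=(r,t)$.

Conversely, $I(e_r,e_t)\ne0$ by~\eqref{eq:local}, and no factor of $H$
vanishes at $(e_r,e_t)$. As $w$ is nowhere zero, the sum in
Lemma~\ref{identity} has exactly one nonzero term. This is a
contradiction.\qed

\paragraph{Remark.}
In~\eqref{eq:local} we used that adjacent edges do not cross. The argument
therefore does not give the stronger result of~\cite{ss} on the independent
odd crossing number.

\paragraph{Proof of Theorem~\ref{main}.}
We may assume $m,n\ge3$, since otherwise $Z(m,n)=0$. If $m$ and $n$ are odd,
apply Lemma~\ref{exists} and Proposition~\ref{none} to an optimal good
drawing.

The other cases follow by the usual counting. In a good drawing of $K_{m,n}$,
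each crossing survives in exactly $n-2$ of the $n$ drawings obtained by
deleting one vertex of $B$. Hence
$\Cr(K_{m,n})\ge\frac{n}{n-2}\Cr(K_{m,n-1})$. For even $n$ we also have
$Z(m,n)=\frac{n}{n-2}Z(m,n-1)$. This settles the case of odd $m$ and even
$n$. The same step with the two classes exchanged then settles even $m$.

Finally, $Z(7,n)=9\floor{\frac{n-1}2}\floor{\frac n2}\ge\frac94n(n-2)
=2.25n^2-4.5n$.\qed

\section{Asymptotic bounds for the crossing numbers of $K_{m,n}$ and
$K_n$}\label{cons}

Theorem~\ref{main} and Zarankiewicz's drawings give $\Cr(K_{m,n})=Z(m,n)$.
For the complete graph, the classical drawings (see~\cite{hh}) give
\[
\Cr(K_n)\le Z(n):=\frac14\floor{\frac n2}\floor{\frac{n-1}2}
\floor{\frac{n-2}2}\floor{\frac{n-3}2}.
\]

An asymptotically matching lower bound follows by averaging, as Richter and
Thomassen~\cite{rt} observed. Take an optimal good drawing of $K_n$. Split
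its vertices uniformly at random into classes of sizes $p=\lfloor n/2\rfloor$
and $q=\lceil n/2\rceil$, and keep only the edges between the classes. A
given crossing is kept with probability
\[
\frac{4\,p(p-1)\,q(q-1)}{n(n-1)(n-2)(n-3)}=\frac14+o(1).
\]
At least $Z(p,q)=(1+o(1))\,n^4/256$ crossings are always kept. Hence
$\Cr(K_n)\ge(1+o(1))\,n^4/64=(1+o(1))Z(n)$, and we arrive at the following.

\begin{theorem}
For every fixed $m\ge3$,
\[
\lim_{n\to\infty}\frac{\Cr(K_{m,n})}{Z(m,n)}
=\lim_{n\to\infty}\frac{\Cr(K_{n,n})}{Z(n,n)}
=\lim_{n\to\infty}\frac{\Cr(K_n)}{Z(n)}=1 .
\]
\end{theorem}

This contains the lower bounds $0.83\,m/(m-1)$ (for $m\ge9$), $0.83$ and
$0.83$ that were obtained for these three limits in~\cite{dk}.

\begin{thebibliography}{99}

\bibitem{balko} M.~Balko, Proof of the Harary--Hill conjecture: an
exposition, arXiv:2610.34444, 2026.

\bibitem{balogh} J.~Balogh, N.~Layman, B.~Lidick\'y, F.~Pfender, G.~Salazar,
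S.~Spiro and J.~Volec, Crossing numbers of complete bipartite graphs,
arXiv:2610.25204, 2026.

\bibitem{bp} D.~Brosch and S.~Polak, New lower bounds on crossing numbers of
$K_{m,n}$ from semidefinite programming, arXiv:2206.02755, 2022.

\bibitem{guy} R.~K.~Guy, The decline and fall of Zarankiewicz's theorem, in
\emph{Proof Techniques in Graph Theory}, Academic Press, 1969, 63--69.

\bibitem{hh} F.~Harary and A.~Hill, On the number of crossings in a complete
graph, \emph{Proc. Edinburgh Math. Soc.} 13 (1963), 333--338.

\bibitem{kleitman} D.~J.~Kleitman, The crossing number of $K_{5,n}$,
\emph{J. Combin. Theory} 9 (1970), 315--323.

\bibitem{dk} E.~de Klerk, J.~Maharry, D.~V.~Pasechnik, R.~B.~Richter and
G.~Salazar, Improved bounds for the crossing numbers of $K_{m,n}$ and $K_n$,
\emph{SIAM J. Discrete Math.} 20 (2006), 189--202; arXiv:math/0404142.

\bibitem{dps} E.~de Klerk, D.~V.~Pasechnik and A.~Schrijver, Reduction of
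symmetric semidefinite programs using the regular $*$-representation,
\emph{Math. Program.} 109 (2007), 613--624.

\bibitem{oaiB} OpenAI, The crossing number of complete bipartite graphs,
preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{oaiK} OpenAI, The crossing number of complete graphs, preprint,
September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{rt} R.~B.~Richter and C.~Thomassen, Relations between crossing
numbers of complete and complete bipartite graphs, \emph{Amer. Math. Monthly}
104 (1997), 131--137.

\bibitem{salazar} G.~Salazar, The proof of the Harary--Hill conjecture: a
detailed exposition and an extension to rotation systems, arXiv:2611.03515,
2026.

\bibitem{schaefer} M.~Schaefer, \emph{Crossing Numbers of Graphs}, CRC Press,
2018.

\bibitem{ss} M.~Schaefer and D.~\v{S}tefankovi\v{c}, Crossing numbers of
complete graphs: the independent odd crossing number, arXiv:2611.21516, 2026.

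\bibitem{turan} P.~Tur\'an, A note of welcome, \emph{J. Graph Theory} 1
(1977), 7--9.

\bibitem{tutte} W.~T.~Tutte, Toward a theory of crossing numbers,
\emph{J. Combin. Theory} 8 (1970), 45--53.

\bibitem{woodall} D.~R.~Woodall, Cyclic-order graphs and Zarankiewicz's
crossing-number conjecture, \emph{J. Graph Theory} 17 (1993), 657--671.

\bibitem{zar} K.~Zarankiewicz, On a problem of P.~Tur\'an concerning graphs,
\emph{Fund. Math.} 41 (1954), 137--145.

\end{thebibliography}
\end{document}
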